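\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}
\title[Frequent stability and almost automorphy]{Minimal frequently stable actions with an invariant measure are almost automorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a minimal action of a $\sigma$-compact locally compact group with an invariant probability measure is frequently stable if and only if it is almost automorphic. This settles the amenable case, left open by Xu and Hu, and also covers non-amenable groups. We find the limit distribution of the images of a small open set. For a single map, we show that frequent stability of one point along the primes, or along a polynomial, already forces almost automorphy.
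\end{abstract}
\maketitle

\section{Introduction}

In what follows $G$ is a $\sigma$-compact locally compact group, and a topological dynamical system (t.d.s.) $(X,G)$ is a jointly continuous action of $G$ on a compact metric space $(X,d)$. For a minimal t.d.s., $\pi:X\to X_{eq}$ denotes the map onto the maximal equicontinuous factor and $\nu$ the invariant measure of $X_{eq}$. The system is \emph{almost automorphic} if $\pi^{-1}(y)$ is a singleton for a residual set of $y$. Given probability measures $m_n$ on $G$, we call $(X,G)$ \emph{frequently stable along $(m_n)$} if for all $x\in X$ and $\epsilon>0$ there is $\delta>0$ with
$$\liminf_{n\to\infty}m_n\{g\in G:\diam(gB_\delta(x))\le\epsilon\}>0.$$
For $G=\Z$ and $m_n$ uniform on $[0,n-1]$, this is the notion of Garc\'ia-Ramos, J\"ager and Ye \cite{GJY}.

Xu and Hu \cite{XH} answered a question from \cite{GJY} by proving that a minimal map is frequently stable exactly when it is almost automorphic. This strengthens the dichotomy for thick sensitivity in \cite{HKZ}. Their proof extends to countable abelian groups, and they left the amenable case open. Haupt \cite{Hp} obtained a multivariate version for $\sigma$-compact locally compact abelian groups. For the stronger property of diam-mean equicontinuity, Hauser \cite{Hs} treated all amenable groups, while Haupt, J\"ager and Liu \cite{HJL} treated the multivariate version for countable amenable groups under the local Bronstein condition.

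We answer the question of Xu and Hu, and show that an invariant measure is all that is needed. Call $(m_n)$ \emph{ergodic} if the mean ergodic theorem holds along it (see Section \ref{s-2}). F{\o}lner averages are ergodic, and so are the Ces\`aro averages of a generating random walk on any $G$.

\begin{thm}\label{thm-A}
Let $(X,G)$ be a minimal t.d.s. with an invariant Borel probability measure, and let $(m_n)$ be an ergodic sequence. Then $(X,G)$ is frequently stable along $(m_n)$ if and only if it is almost automorphic. In particular, this holds for every minimal action of an amenable group and every F{\o}lner sequence.
\end{thm}

The invariant measure cannot be dropped (Remark \ref{r-free}). Theorem \ref{thm-D} below adds the multivariate version and the exact sensitivity constant. Its exceptional sets are smaller than those of \cite{XH} even for $G=\Z$.

Our second result describes the images of a small open set. They are distributed like the fibre of $\pi$ over a random point.

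\begin{thm}\label{thm-B}
Let $(X,G)$ be as in Theorem \ref{thm-A}, and let $\Phi$ be a continuous real function on the hyperspace $2^X$. For every $\eta>0$ there is $\delta>0$ such that
$$\limsup_{n\to\infty}\Big|\int_G\Phi(g\overline U)\,dm_n(g)-\int_{X_{eq}}\Phi(\pi^{-1}(y))\,d\nu(y)\Big|\le\eta$$
for every ergodic sequence $(m_n)$ and every nonempty open $U\subset X$ with $\diam\pi(U)\le\delta$.
\end{thm}

Polynomials and primes do not in general give ergodic sequences, because of congruence obstructions. The characterization nevertheless survives along them. Let $p_j$ be the $j$-th prime.

\begin{thm}\label{thm-C}
Let $T$ be a minimal continuous map of a compact metric space $X$. Let $P\in\Z[t]$ be non-constant with $P(\N)\subset\Z_+$, and let either $a_j=P(j)$ for all $j$, or $a_j=P(p_j)$ for all $j$. Then exactly one of the following holds.
\begin{itemize}
\item[(1)] $(X,T)$ is almost automorphic. In this case, for a residual set of $x\in X$ and every $\epsilon>0$, there is $\delta>0$ such that $\{j:\diam(T^{a_j}B_\delta(x))\le\epsilon\}$ has positive lower density.
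\item[(2)] There is $\epsilon>0$ such that $\{j:\diam(T^{a_j}U)>\epsilon\}$ has density one for every nonempty open $U\subset X$. For $a_j=P(j)$, one may even require Banach density one.
\end{itemize}
\end{thm}

The hyperspace argument of \cite{XH} uses a finite set $F$ with $Fg\overline U=X$ for all $g$, and this comes from commutativity. We instead split $\mu(gU\cap V)$ into an almost periodic part and a null part, and apply Steinhaus' convolution argument on a compact group. These two tools are classical. They appear in the study of the equicontinuous structure relation \cite{Ve} and of sumsets \cite{BBF,Gr}. The use of an invariant measure as the hypothesis goes back to McMahon \cite{M}. Lemma \ref{l-join} is a form of a statement that Liu proved for countable amenable groups in \cite[Section 2]{L}. The main new step is Proposition \ref{p-main}, which compares hitting times in $X$ and in $X_{eq}$. For $\Z$-actions, a related comparison with pronilfactors, up to sets that are not piecewise syndetic, is given in \cite{GK}.

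Section \ref{s-2} collects the background. Sections \ref{s-3}, \ref{s-4} and \ref{s-5} contain the proofs of Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-C}, in this order.

\section{Preliminaries}\label{s-2}

We write $B_\epsilon(A)$ for the open $\epsilon$-neighbourhood of a set $A$, $B_\epsilon[y]$ for the closed ball, and $e(t)=e^{2\pi it}$.

\subsection{Topological dynamical systems}
An invariant probability measure is ergodic if it is extreme among the invariant ones. The invariant elements of its $L^2$ space are then constant. Every minimal equicontinuous system is given an invariant metric. The closure of $G$ in its isometry group is compact and acts transitively, and its unique invariant measure has full support.

Let $(X,G)$ be minimal. For an open set $U\subset X$ put
$$U^*=\operatorname{int}\pi(U).$$
If $U\ne\emptyset$, then $U^*\neq\emptyset$. Indeed, $U$ contains a closed set $D$ with nonempty interior, and finitely many translates of the closed set $\pi(D)$ cover $X_{eq}$. Consequently, an open set that meets $\pi(U)$ also meets $U^*$, and the preimage under $\pi$ of a residual set is residual.

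\subsection{Hyperspace and fibres}
Let $2^X$ be the compact space of nonempty closed subsets of $X$, with the Hausdorff metric $d_H$. Following \cite{Hp}, for $r\ge2$ set
$$\diam_r(A)=\sup_{x_1,\dots,x_r\in A}\ \min_{i<j}d(x_i,x_j).$$
Thus $\diam_2=\diam$, and $\diam_r(A)=0$ if and only if $|A|<r$. Moreover,
\begin{equation}\label{eq-lip}
A\subset B_\epsilon(A')\quad\Longrightarrow\quad\diam_r(A)\le\diam_r(A')+2\epsilon,
\end{equation}
so $\diam_r$ is continuous on $2^X$.

The set-valued maps $y\mapsto\pi^{-1}(y)$ and $y\mapsto\pi^{-1}(B_\delta[y])$ have closed graphs, so they are Borel maps into $2^X$. By compactness,
\begin{equation}\label{eq-usc}
\lim_{\delta\to0}d_H\big(\pi^{-1}(B_\delta[y]),\pi^{-1}(y)\big)=0\quad\text{for every }y\in X_{eq}.
\end{equation}
Put
$$\epsilon_r=\inf_{y\in X_{eq}}\diam_r(\pi^{-1}(y)).$$
The next fact is standard.

\begin{lem}\label{l-res}
For a minimal t.d.s., $\epsilon_r=0$ if and only if $|\pi^{-1}(y)|<r$ for a residual set of $y$.
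\end{lem}
\begin{proof}
Only the forward implication needs proof. The set $Y_\epsilon=\{y:\diam_r(\pi^{-1}(y))<\epsilon\}$ is open by \eqref{eq-lip} and \eqref{eq-usc}. Let $O\subset X_{eq}$ be nonempty and open, and write $X_{eq}=\bigcup_{i=1}^lg_i^{-1}O$. Choose $\epsilon'>0$ such that $d(x,x')<\epsilon'$ implies $d(g_ix,g_ix')<\epsilon/2$ for all $i$. Take $y\in Y_{\epsilon'}$ and $i$ with $g_iy\in O$. Since $\pi^{-1}(g_iy)=g_i\pi^{-1}(y)$, we get $g_iy\in Y_\epsilon$. So each $Y_\epsilon$ is dense, and $\bigcap_jY_{1/j}$ is residual.
\end{proof}

\subsection{Ergodic sequences and negligible sets}
A \emph{coefficient} is a function $\varphi(g)=\langle\rho(g)u,v\rangle$, where $\rho$ is a strongly continuous unitary representation of $G$. Sums, products and conjugates of coefficients are coefficients. Let $P_\rho$ be the orthogonal projection onto the invariant vectors. A sequence $(m_n)$ of Radon probability measures on $G$ is \emph{ergodic} if
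$$\lim_{n\to\infty}\int_G\langle\rho(g)u,v\rangle\,dm_n(g)=\langle P_\rho u,v\rangle\quad\text{for all }\rho,u,v.$$
The following sequences are ergodic.
\begin{itemize}
\item[(a)] The normalized Haar measures on the sets of a F{\o}lner sequence, by the mean ergodic theorem.
\item[(b)] The averages $\frac1n\sum_{j=1}^nm^{*j}$, where the support of $m$ generates a dense subgroup. This is von Neumann's theorem for the contraction $\int\rho\,dm$, whose fixed vectors are $G$-invariant by strict convexity.
\item[(c)] For $G=\Z$, the averages $\frac1n\sum_{j=1}^n\delta_{\lfloor j^c\rfloor}$ with $c>0$ not an integer \cite{BKQW}.
\end{itemize}
By (b), every $G$ has an ergodic sequence. Hence the \emph{mean} $M(\varphi)=\langle P_\rho u,v\rangle$ depends only on the function $\varphi$, and $M$ is linear and positive.

We call $A\subset G$ \emph{negligible} if for every $\eta>0$ there is a coefficient $\varphi\ge1_A$ with $M(\varphi)<\eta$. Subsets and finite unions of negligible sets are negligible. A negligible Borel set $A$ satisfies $m_n(A)\to0$ for every ergodic sequence. In an amenable group it therefore has upper Banach density zero. The converse fails: by (c), the set $\{\lfloor j^{3/2}\rfloor:j\in\N\}$ is not negligible in $\Z$.

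\begin{lem}\label{l-eq}
Let $(Y,G)$ be minimal and equicontinuous, with invariant measure $\nu_Y$. Let $y,y'\in Y$ and $\eta>0$.
\begin{itemize}
\item[(1)] If $\psi$ is a bounded real Borel function on $Y$ and $\nu_Y(C)>0$, then $\psi_C(g)=\nu_Y(C)^{-1}\int_C\psi(gz)\,d\nu_Y(z)$ is a coefficient with mean $\int\psi\,d\nu_Y$.
\item[(2)] For every ergodic sequence, $\liminf_nm_n\{g:gy\in B_{2\eta}(y')\}\ge\nu_Y(B_\eta(y'))$.
\item[(3)] If $F\subset Y$ is compact, there is a coefficient $\varphi\ge1_{\{g:\,gy\in F\}}$ with $M(\varphi)<\nu_Y(F)+\eta$.
\end{itemize}
\end{lem}
\begin{proof}
The function $\psi_C$ is a coefficient of $L^2(\nu_Y)$, whose invariant vectors are constant. This gives (1). For (2), take $C=B_\eta(y)$ and $\psi=1_{B_\eta(y')}$. Then $\psi_C\le1$, and $\psi_C(g)=0$ unless $gy\in B_{2\eta}(y')$. For (3), take $C=B_\xi(y)$ and $\psi=1_{B_\xi(F)}$ with $\xi$ small. Then $\psi_C(g)=1$ whenever $gy\in F$.
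\end{proof}

\begin{lem}\label{l-wm}
If $\rho$ has no nonzero finite-dimensional invariant subspace, then $M(|w|^2)=0$ for every coefficient $w$ of $\rho$.
\end{lem}
\begin{proof}
The function $|w|^2$ is a coefficient of $\rho\otimes\overline\rho$. A nonzero invariant vector of this representation is a nonzero Hilbert--Schmidt operator $S$ commuting with $\rho$. An eigenspace of $S^*S$ for a positive eigenvalue would then be finite-dimensional and invariant.
\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{s-3}

In this section $(X,G)$ is minimal and has an invariant probability measure. Theorem \ref{thm-A} is contained in the case $r=2$ of the following statement.

\begin{thm}\label{thm-D}
Let $r\ge2$ and $\epsilon>0$.
\begin{itemize}
\item[(a)] If $\epsilon<\epsilon_r$, then $\{g:\diam_r(gU)\le\epsilon\}$ is negligible for every nonempty open $U\subset X$.
\item[(b)] If $\epsilon>\epsilon_r$, then there are $\delta,c>0$ such that
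\begin{equation}\label{eq-fs}
\liminf_{n\to\infty}m_n\{g:\diam_r(gB_\delta(x))\le\epsilon\}\ge c
\end{equation}
for every $x\in X$ and every ergodic sequence $(m_n)$.
\end{itemize}
Consequently, the following are equivalent:
\begin{itemize}
\item[(1)] $|\pi^{-1}(y)|<r$ for a residual set of $y\in X_{eq}$;
\item[(2)] for every $\epsilon>0$ there are $\delta,c>0$ such that \eqref{eq-fs} holds for all $x$ and all ergodic sequences;
\item[(3)] for every $\epsilon>0$ there is a nonempty open set $U$ such that $\{g:\diam_r(gU)\le\epsilon\}$ is not negligible.
\end{itemize}
\end{thm}

Part (a) comes from the next proposition. It says that, outside a negligible set of times, $gU$ nearly contains whole fibres.

\begin{prop}\label{p-main}
Let $U\subset X$ be open, $C\subset U^*$ compact and $\epsilon>0$. Then the set
$$\{g\in G:\pi^{-1}(gC)\not\subset B_\epsilon(gU)\}$$
is negligible.
\end{prop}

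We first build a compact group. Fix an ergodic measure $\mu$ on $X$, and let $\rho(g)f=f\circ g^{-1}$ on $L^2(\mu)$. Write $L^2(\mu)=H_c\oplus H_w$, where $H_c$ is the closed span of the finite-dimensional invariant subspaces. Then $H_w$ has no nonzero finite-dimensional invariant subspace, and $H_c$ is an orthogonal sum of at most countably many finite-dimensional invariant subspaces $H_i$.

An orthonormal basis of $H_i$ gives a map $F_i:X\to\mathbb C^{d_i}$ and a continuous homomorphism $\tau_i:G\to\mathrm U(d_i)$ such that, for each $g$,
$$F_i(gx)=\tau_i(g)F_i(x)\quad\text{for $\mu$-a.e. }x.$$
Let $\iota:G\to\operatorname{Iso}(X_{eq})\times\prod_i\mathrm U(d_i)$ be the homomorphism given by the action on $X_{eq}$ and by the $\tau_i$. Let $K$ be the closure of $\iota(G)$. It is a compact metrizable group, and we denote its Haar probability measure by $\lambda$. The group $K$ acts transitively on $X_{eq}$ through its first coordinate. We write $k_i$ for the $\mathrm U(d_i)$-coordinate of $k\in K$.

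Let $G$ act on $K$ by $gk=\iota(g)k$. This system is minimal and equicontinuous. The invariant measures on $X\times K$ with first marginal $\mu$ form a compact convex set containing $\mu\times\lambda$. Let $\tilde\mu$ be an extreme point of this set. It is ergodic because $\mu$ is, and its second marginal is $\lambda$.

The map $(x,k)\mapsto k^{-1}\pi(x)$ is invariant, so it is $\tilde\mu$-a.e. equal to a constant $y_0$. Hence $\tilde\mu$ is carried by the closed invariant set
$$Z=\{(x,k)\in X\times K:\pi(x)=ky_0\}.$$
For an open set $V\subset X$, let $f_V:K\to[0,1]$ be the conditional expectation of $1_V(x)$ given $k$, with respect to $\tilde\mu$.

\begin{lem}\label{l-join}
If $V\subset X$ and $O\subset K$ are open and $\pi(V)\cap Oy_0\ne\emptyset$, then $\int_Of_V\,d\lambda>0$.
\end{lem}
\begin{proof}
The integral equals $\tilde\mu(V\times O)$, and $V\times O$ meets $Z$. So it suffices to show that $Z$ is minimal, for then $Z$ is the support of $\tilde\mu$.

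Let $N\subset Z$ be a minimal set. It projects onto $X$ and onto $K$. For $h\in K$, the set $Nh=\{(x,kh):(x,k)\in N\}$ is minimal, so it equals $N$ or is disjoint from $N$. Therefore each section $N_x=\{k:(x,k)\in N\}$ is a single left coset of the closed subgroup $L=\{h:Nh=N\}$. The map $x\mapsto N_x\in K/L$ is equivariant, and it is continuous because its graph is closed. As $K/L$ is equicontinuous, $N_x$ depends only on $\pi(x)$.

Now let $(x,k)\in Z$, and choose $x'$ with $(x',k)\in N$. Then $\pi(x')=ky_0=\pi(x)$, so $k\in N_{x'}=N_x$. Thus $N=Z$.
\end{proof}

For open sets $U,V\subset X$, define a continuous function on $K$ by
$$a_{U,V}(k)=\int_Kf_U(t)f_V(kt)\,d\lambda(t)\ge0.$$

\begin{lem}\label{l-dec}
There is a coefficient $w$ with $M(|w|^2)=0$ such that
$$\mu(gU\cap V)=a_{U,V}(\iota(g))+w(g)\quad\text{for all }g\in G.$$
\end{lem}
\begin{proof}
Regard $L^2(\mu)$ and $L^2(\lambda)$ as invariant subspaces of $L^2(\tilde\mu)$. The function $(x,k)\mapsto k_i^{-1}F_i(x)$ is invariant, so it is a.e. equal to a constant vector $v_i$. Thus $F_i(x)=k_iv_i$ a.e., and $H_c\subset L^2(\lambda)$.

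The orthogonal projection of $L^2(\tilde\mu)$ onto $H_w$ commutes with $G$, so it annihilates every finite-dimensional invariant subspace. By the Peter--Weyl theorem, such subspaces span $L^2(\lambda)$. Hence $H_w\perp L^2(\lambda)$.

It follows that $f_U$ and $f_V$ are the $H_c$-components of $1_U$ and $1_V$. Let $u$ and $v$ be their $H_w$-components. Then
$$\mu(gU\cap V)=\langle\rho(g)1_U,1_V\rangle=\int_Kf_U(\iota(g)^{-1}k)f_V(k)\,d\lambda(k)+\langle\rho(g)u,v\rangle.$$
The integral is $a_{U,V}(\iota(g))$, and Lemma \ref{l-wm} applies to the last term.
\end{proof}

\begin{lem}\label{l-st}
We have $a_{U,V}(k)>0$ for $\lambda$-a.e. $k$ such that $kU^*\cap V^*\ne\emptyset$.
\end{lem}
\begin{proof}
Suppose that $S=\{k:a_{U,V}(k)=0,\ kU^*\cap V^*\neq\emptyset\}$ has positive measure. Choose $k_0\in S$ such that every neighbourhood of $k_0$ meets $S$ in positive measure. By transitivity there is $t_0\in K$ with $t_0y_0\in U^*$ and $k_0t_0y_0\in V^*$. Take open sets $O_1\ni k_0$ and $O_2\ni t_0$ with $O_1O_2y_0\subset V^*$, and put
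$$h(s)=\int_{S\cap O_1}(1_{O_2}f_U)(k^{-1}s)\,d\lambda(k).$$
As a convolution of two $L^2$ functions, $h$ is continuous. It is non-negative and vanishes outside $O_1O_2$. By Lemma \ref{l-join},
$$\int h\,d\lambda=\lambda(S\cap O_1)\int_{O_2}f_U\,d\lambda>0.$$
So $O=\{h>0\}$ is a nonempty open set with $Oy_0\subset\pi(V)$. A second use of Lemma \ref{l-join} gives $\int hf_V\,d\lambda>0$. But by Fubini's theorem,
$$\int hf_V\,d\lambda=\int_{S\cap O_1}\int_{O_2}f_U(t)f_V(kt)\,d\lambda(t)\,d\lambda(k)\le\int_Sa_{U,V}\,d\lambda=0.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-main}]
We begin with a single target set.

\begin{cl}\label{c-1}
If $V\subset X$ is open and $D\subset V$ is compact, then
$$A=\{g:gC\cap\pi(D)\ne\emptyset,\ gU\cap V=\emptyset\}$$
is negligible.
\end{cl}
\begin{proof}
The set $\Sigma=\{k\in K:kC\cap\pi(D)\ne\emptyset\}$ is compact. For $k\in\Sigma$, the open set $kU^*$ meets $\pi(V)$, and hence meets $V^*$. By Lemma \ref{l-st}, $a_{U,V}>0$ a.e. on $\Sigma$. So, given $\eta>0$, there is $\theta>0$ such that the compact set
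$$F=\{k\in\Sigma:a_{U,V}(k)\le\theta\}$$
has $\lambda(F)<\eta$. Lemma \ref{l-eq}(3), applied to $K$ and its identity element, gives a coefficient $\varphi\ge1_{\iota^{-1}(F)}$ with $M(\varphi)<2\eta$.

Let $w$ be as in Lemma \ref{l-dec}. If $g\in A$ and $\iota(g)\notin F$, then $\iota(g)\in\Sigma$ and $\mu(gU\cap V)=0$, so $|w(g)|=a_{U,V}(\iota(g))>\theta$. Therefore $\varphi+\theta^{-2}|w|^2\ge1_A$. This coefficient has mean less than $2\eta$.
\end{proof}

Cover $X$ by finitely many balls $D_i=B_{\epsilon/4}[x_i]$, and put $V_i=B_{\epsilon/2}(x_i)$. Suppose that $x\in\pi^{-1}(gC)\setminus B_\epsilon(gU)$, and choose $i$ with $x\in D_i$. Then $gC\cap\pi(D_i)\ne\emptyset$. Also $V_i\subset B_\epsilon(x)$, so $gU\cap V_i=\emptyset$. Thus the set in the proposition is contained in a finite union of sets of the kind treated in Claim \ref{c-1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
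(a) Choose $y\in U^*$ and $0<\theta<(\epsilon_r-\epsilon)/2$. By Proposition \ref{p-main} with $C=\{y\}$, we have $\pi^{-1}(gy)\subset B_\theta(gU)$ outside a negligible set of $g$. For these $g$, \eqref{eq-lip} gives $\diam_r(gU)\ge\epsilon_r-2\theta>\epsilon$.

(b) We follow the argument of \cite[Theorem 3.4]{GJY}. By \eqref{eq-lip} and \eqref{eq-usc}, there are $y'\in X_{eq}$ and $\eta>0$ with $\diam_r(\pi^{-1}(B_{3\eta}(y')))\le\epsilon$. Choose $\delta>0$ such that $\pi(B_\delta(x))\subset B_\eta(\pi(x))$ for all $x$. If $g\pi(x)\in B_{2\eta}(y')$, then $gB_\delta(x)\subset\pi^{-1}(B_{3\eta}(y'))$. So Lemma \ref{l-eq}(2) gives \eqref{eq-fs} with $c=\nu(B_\eta(y'))>0$.

By Lemma \ref{l-res}, (1) means that $\epsilon_r=0$. Hence (b) gives (1)$\Rightarrow$(2), and (a) gives (3)$\Rightarrow$(1). Finally, (2)$\Rightarrow$(3) holds because $G$ has an ergodic sequence.
\end{proof}

\begin{rem}\label{r-noninv}
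Proposition \ref{p-main} and Theorem \ref{thm-D} also hold for a minimal continuous map $T$ that is not invertible. Times are then taken in $\Z_+\subset\Z$, and the measures $m_n$ are carried by $\Z_+$.

To see this, let $q:(\tilde X,\tilde T)\to(X,T)$ be the natural extension, which is a minimal homeomorphism. Points in one fibre of $q$ are forward asymptotic, so $\pi\circ q$ is the maximal equicontinuous factor map of $\tilde X$. Apply Proposition \ref{p-main} to $q^{-1}U$. Since $q(\tilde T^nq^{-1}U)=T^nU$ for $n\ge0$, and $q$ is onto and uniformly continuous, the proposition follows for $X$. One sees in the same way that $U^*\ne\emptyset$. The proofs of Lemma \ref{l-res} and Theorem \ref{thm-D} can then be run with forward iterates, because $T$ maps each fibre of $\pi$ onto a fibre. In particular, Theorem \ref{thm-D} contains \cite[Theorem 3.1]{XH}.
\end{rem}

\begin{rem}\label{r-free}
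Theorem \ref{thm-A} fails without an invariant measure. Let the free group on two generators act on its boundary $X$, the space of infinite reduced words. Put $d(x,x')=2^{-l}$, where $l$ is the length of the longest common prefix. This action is minimal and proximal, so $X_{eq}$ is a point and $X$ is not almost automorphic.

Let $U$ be the set of words beginning with a given letter $b$. If $g\neq1$ does not end with $b^{-1}$, then $\diam(gU)\le2^{-|g|}$. For the simple random walk, the probability of ending with $b^{-1}$ is at most $1/4$, and $|g|\to\infty$ in probability. Along the Ces\`aro averages of the walk we get $\liminf_nm_n\{g:\diam(gU)\le\epsilon\}\ge3/4$ for every $\epsilon>0$. So the action is frequently stable along this ergodic sequence.
\end{rem}

\section{Proof of Theorem \ref{thm-B}}\label{s-4}

The fibre map is usually discontinuous, so we cannot simply appeal to equidistribution in $X_{eq}$. Instead we average over a compact set $C\subset U^*$ of positive measure.

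\begin{proof}[Proof of Theorem \ref{thm-B}]
Choose $\epsilon>0$ such that $d_H(E,E')\le\epsilon$ implies $|\Phi(E)-\Phi(E')|\le\eta/2$. By \eqref{eq-usc}, there is $\delta>0$ such that the Borel set
$$D=\{y\in X_{eq}:d_H(\pi^{-1}(B_\delta[y]),\pi^{-1}(y))>\epsilon\}$$
satisfies $2\|\Phi\|_\infty\nu(D)\le\eta/2$.

Let $U$ be nonempty and open with $\diam\pi(U)\le\delta$. Fix a closed ball $C\subset U^*$ of positive radius, so that $\nu(C)>0$. Let $A$ be the negligible set given by Proposition \ref{p-main} for $U$, $C$ and $\epsilon$. For $g\notin A$ and $y\in C$,
$$\pi^{-1}(gy)\subset B_\epsilon(gU)\quad\text{and}\quad g\overline U\subset\pi^{-1}(B_\delta[gy]).$$
If in addition $gy\notin D$, it follows that $d_H(g\overline U,\pi^{-1}(gy))\le\epsilon$.

Put $\psi(y)=\Phi(\pi^{-1}(y))$, and let $\varphi\ge1_A$ be a coefficient. For all $g\in G$ and $y\in C$ we have
$$|\Phi(g\overline U)-\psi(gy)|\le\frac\eta2+2\|\Phi\|_\infty\big(1_D(gy)+\varphi(g)\big).$$
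Average over $y\in C$ with respect to $\nu$, and then integrate against $m_n$. By Lemma \ref{l-eq}(1), applied to $\psi$ and to $1_D$,
$$\limsup_{n\to\infty}\Big|\int\Phi(g\overline U)\,dm_n(g)-\int\psi\,d\nu\Big|\le\frac\eta2+2\|\Phi\|_\infty\big(\nu(D)+M(\varphi)\big).$$
Since $M(\varphi)$ can be made arbitrarily small, the theorem follows.
\end{proof}

\begin{rem}
Taking $\Phi=\diam_r$, we get for every $x\in X$ and every ergodic sequence
$$\lim_{\delta\to0}\limsup_{n\to\infty}\int_G\diam_r(gB_\delta(x))\,dm_n(g)=\int_{X_{eq}}\diam_r(\pi^{-1}(y))\,d\nu(y).$$
The left side therefore vanishes exactly when almost every fibre has fewer than $r$ points. For minimal systems, this is the characterization of diam-mean $r$-equicontinuity (tested on balls, as in \cite{Hp}) studied in \cite{GJY,Hp,HJL,Hs}. It now holds for all $r$, without amenability or the local Bronstein condition.
\end{rem}

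\section{Proof of Theorem \ref{thm-C}}\label{s-5}

In this section $T$ is a minimal continuous map of $X$. We call a sequence $(m_n)$ of probability measures on $\Z_+$ \emph{admissible of order $s\in\N$} if the limit
$$c(\theta)=\lim_{n\to\infty}\widehat m_n(\theta),\qquad\text{where }\widehat m_n(\theta)=\sum_am_n(a)e(a\theta),$$
exists for every $\theta\in\mathbb R/\Z$, and $\sum_\theta|c(\theta)|^s<\infty$. We prove the result for all such sequences.

\begin{thm}\label{thm-E}
Let $(m_n)$ be admissible of some order. The following are equivalent:
\begin{itemize}
\item[(1)] $(X,T)$ is almost automorphic;
\item[(2)] for a residual set of $x\in X$ and every $\epsilon>0$, there is $\delta>0$ with $\liminf_nm_n\{a:\diam(T^aB_\delta(x))\le\epsilon\}>0$;
\item[(3)] for every $\epsilon>0$, there is a nonempty open set $U$ with $\limsup_nm_n\{a:\diam(T^aU)\le\epsilon\}>0$.
\end{itemize}
\end{thm}

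The idea is to compose several contractions. The resulting set of times is a sumset, and the next lemma shows that it is too large to be negligible.

\begin{lem}\label{l-sum}
Let $(m_n)$ be admissible of order $s$, and let $A_1,\dots,A_s\subset\Z_+$ satisfy $\gamma_i=\limsup_nm_n(A_i)>0$. Then $b+A_1+\dots+A_s$ is not negligible in $\Z$, for any $b\in\Z$.
\end{lem}
\begin{proof}
Let $\varphi$ be a coefficient that dominates the indicator function of this set. By the spectral theorem, $\varphi(a)=\int e(a\theta)\,d\tau(\theta)$ for a finite complex measure $\tau$ on $\mathbb R/\Z$. Since $\varphi\ge0$,
$$|\tau(\{\theta\})|=\lim_{N\to\infty}\Big|\frac1N\sum_{a=1}^N\varphi(a)e(-a\theta)\Big|\le M(\varphi)\quad\text{for all }\theta.$$
For any indices $n_1,\dots,n_s$,
\begin{align*}
\prod_{i=1}^sm_{n_i}(A_i)&\le\sum_{a_1,\dots,a_s}\varphi(b+a_1+\dots+a_s)\prod_{i=1}^sm_{n_i}(a_i)\\
&=\int e(b\theta)\prod_{i=1}^s\widehat m_{n_i}(\theta)\,d\tau(\theta).
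\end{align*}
Let each $n_i$ tend to infinity along a subsequence on which $m_{n_i}(A_i)\to\gamma_i$. The function $c$ vanishes off a countable set, so dominated convergence gives
$$\gamma_1\cdots\gamma_s\le\Big|\sum_\theta e(b\theta)c(\theta)^s\tau(\{\theta\})\Big|\le M(\varphi)\sum_\theta|c(\theta)|^s.$$
Thus $M(\varphi)$ is bounded below by a positive constant independent of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-E}]
(2)$\Rightarrow$(3) is immediate.

(1)$\Rightarrow$(2). Realize $X_{eq}$ as the rotation by $\beta$ on a compact abelian group with a translation-invariant metric. The images of $m_n$ under $a\mapsto a\beta$ have convergent Fourier coefficients, so they converge weakly$^*$ to a probability measure $\sigma$. Fix $t$ in the support of $\sigma$.

The points $x$ for which $\pi^{-1}(\pi(x)+t)$ is a singleton form a residual set. Fix such an $x$ and $\epsilon>0$. Choose $\eta>0$ with $\diam\pi^{-1}(B_{2\eta}(\pi(x)+t))\le\epsilon$, and then $\delta>0$ with $\pi(B_\delta(x))\subset B_\eta(\pi(x))$. If $a\beta\in B_\eta(t)$, then $\diam(T^aB_\delta(x))\le\epsilon$. So the lower limit in (2) is at least $\sigma(B_\eta(t))>0$.

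(3)$\Rightarrow$(1). Let $s$ be the order of $(m_n)$.

\begin{cl}\label{c-2}
For every nonempty open set $W$, there are a nonempty open set $U$, an integer $b\ge0$ and a set $A\subset\Z_+$ with $\limsup_nm_n(A)>0$ such that $T^{a+b}U\subset W$ for all $a\in A$.
\end{cl}
\begin{proof}
By minimality, $X=\bigcup_{b=0}^JT^{-b}W$ for some $J$. Choose $\epsilon>0$ such that every set of diameter at most $\epsilon$ lies in a member of this cover. Take $U$ from (3) for this $\epsilon$. The set $\{a:\diam(T^aU)\le\epsilon\}$ is covered by the sets $\{a:T^{a+b}U\subset W\}$ with $0\le b\le J$. One of these finitely many sets has the required property.
\end{proof}

Let $\epsilon>0$, and let $W_0$ be a nonempty open set of diameter at most $\epsilon$. Applying Claim \ref{c-2} $s$ times, we obtain nonempty open sets $W_i$, integers $b_i$ and sets $A_i$ with $\limsup_nm_n(A_i)>0$ and
$$T^{a+b_i}W_i\subset W_{i-1}\qquad(a\in A_i,\ 1\le i\le s).$$
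Put $b=b_1+\dots+b_s$. Then $T^aW_s\subset W_0$ for every $a\in b+A_1+\dots+A_s$. By Lemma \ref{l-sum}, the set $\{a:\diam(T^aW_s)\le\epsilon\}$ is not negligible. As $\epsilon$ was arbitrary, Theorem \ref{thm-D} and Remark \ref{r-noninv} show that $(X,T)$ is almost automorphic.
\end{proof}

It remains to check that polynomials and primes give admissible sequences.

\begin{lem}\label{l-adm}
Let $P$ be as in Theorem \ref{thm-C}, of degree $k$, and let $I_n\subset\N$ be intervals with $|I_n|\to\infty$. Then both
$$\frac1{|I_n|}\sum_{j\in I_n}\delta_{P(j)}\qquad\text{and}\qquad\frac1n\sum_{j=1}^n\delta_{P(p_j)}$$
are admissible of order $9k$.
\end{lem}
\begin{proof}
Let $\theta$ be irrational. Then $(P(j)\theta)$ is well distributed modulo $1$ by Weyl's theorem, and $(P(p_j)\theta)$ is uniformly distributed modulo $1$ by the theorem of Vinogradov and Rhin \cite{R}. So $c(\theta)=0$ in both cases.

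For rational $\theta$ we use Hua's estimate \cite[Theorem 7.1]{Va}. It states that $\sum_{z\bmod q}e(f(z)/q)\ll_{k,\kappa}q^{1-1/k+\kappa}$ for every $\kappa>0$, provided that $f\in\Z[t]$ has degree $k$ and no prime factor of $q$ divides all non-constant coefficients of $f$. (For $k=1$ this is trivial.) After cancelling common factors, it gives
\begin{equation}\label{eq-hua}
\Big|\frac1q\sum_{z\bmod q}e(f(z)/q)\Big|\ll_k\Big(\frac{\gcd(\ell_f,q)}q\Big)^{1/(2k)}
\end{equation}
for every $f\in\Z[t]$ of degree $k$, where $\ell_f$ is the leading coefficient.

Let $\theta=b/q$ be in lowest terms. In the first case, $c(\theta)$ is the average of $e(bP(z)/q)$ over all residues $z$ modulo $q$. So $|c(\theta)|\ll_Pq^{-1/(2k)}$ by \eqref{eq-hua}.

In the second case, the prime number theorem in arithmetic progressions shows that $c(\theta)$ is the same average taken over the $N_q$ reduced residues. Inclusion--exclusion and \eqref{eq-hua} give
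\begin{align*}
|c(\theta)|&\le\frac1{N_q}\sum_{u\mid q}\frac qu\,\Big|\frac1q\sum_{z\bmod q}e(bP(uz)/q)\Big|\\
&\ll_P\frac q{N_q}\sum_{u\mid q}\frac1u\Big(\frac{u^k}q\Big)^{1/(2k)}\ll_Pq^{-1/(3k)}.
\end{align*}
The last step uses that $q/N_q$ and the number of divisors of $q$ are both $q^{o(1)}$.

There are at most $q$ points of $\mathbb R/\Z$ with denominator $q$. So in both cases $\sum_\theta|c(\theta)|^{9k}\ll_P\sum_qq^{-2}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Apply Theorem \ref{thm-E} to $m_n=\frac1n\sum_{j=1}^n\delta_{a_j}$, which is admissible by Lemma \ref{l-adm}. This gives everything except the assertion about Banach density.

Let $a_j=P(j)$, and suppose that no $\epsilon$ satisfies that assertion. Then for each $l\in\N$ there are a nonempty open set $U_l$, a number $\gamma_l>0$ and intervals $I_{l,n}$ with $|I_{l,n}|\ge l+n$ such that
$$\big|\{j\in I_{l,n}:\diam(T^{P(j)}U_l)\le1/l\}\big|\ge\gamma_l|I_{l,n}|\quad\text{for all }n\in\N.$$
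Enumerate all the intervals $I_{l,n}$ in one sequence. Their lengths tend to infinity, so by Lemma \ref{l-adm} they define an admissible sequence. This sequence satisfies condition (3) of Theorem \ref{thm-E}. Hence $(X,T)$ is almost automorphic.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm-C} does not identify the best $\epsilon$ in alternative (2). We do not know whether every $\epsilon<\epsilon_2$ works along all polynomials, as it does along ergodic sequences.
\end{rem}

\end{document}
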